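# The entanglement cost of coordination in the n-player, m-choice quantum Kolkata restaurant problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Three players who share a GHZ state and apply the same unitary operator can raise their payoff in the Kolkata restaurant problem from 4/9 to 2/3. We study this game for $n$ players and $m\ge n$ choices. We first find the exact optimum of the GHZ protocol for every $n=m$ and show that it is attained by a Nash equilibrium. Its advantage over randomization is at most $n^{2-n}$. We then allow every symmetric state, of any local dimension, and every common measurement. To beat the classical payoff by a small $\varepsilon$ with many players, an entanglement entropy of $(\kappa+o(1))\,n\,\varepsilon^2\ln(1/\varepsilon)$ between two halves of the group is necessary and sufficient. The constant $\kappa$ is an explicit function of $n/m$ and equals $1.475\ldots$ for $n=m$. This minimum is attained by exact Nash equilibria.

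## 1 Introduction

Quantum game theory asks what players gain when their choices are encoded in quantum systems. The first protocols, by Meyer [1] and by Eisert, Wilkens and Lewenstein [2], involved two players. Benjamin and Hayden [3] treated the four-player minority game, and Chen et al. [4] extended it to $n$ players. The Kolkata restaurant problem [5] is its multi-choice relative.

Sharif and Heydari [6, 7] quantized this problem for three players and three restaurants. They obtained an equilibrium payoff of $2/3$ from a GHZ state, and later found numerically that within a family of three-qutrit states the payoff grows with the entanglement [8]. Ramzan [9] added decoherence. A 2022 review of these protocols [10] still concerns three players.

For larger groups, the antisymmetric state of $n$ systems with $n$ levels gives every player a different outcome [11]. Yarlagadda [12] used it to obtain payoff 1, at the price of an entanglement entropy of about $n\ln2$. Photonic states have been designed for related tasks of conflict avoidance [13]. Most recently, Bugu [14] showed that a W state lowers the pairwise collision probability of anonymous players below the classical bound when $n<2m$.

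These works evaluate particular states. To our knowledge, none determines what the GHZ protocol achieves for general $n$, or how much entanglement a given payoff requires. Theorem 1 answers the first question for $n=m$. Theorem 2, our main result, answers the second for large games and small advantages, including the leading constant.

### 1.1 The classical game

Each of $n$ players picks one of $m\ge n$ restaurants without communicating. A player receives 1 if nobody else made the same choice, and 0 otherwise. As in [7], the players are indistinguishable and follow a common strategy.

If all use the distribution $(p_r)$, the expected payoff is $\sum_rp_r(1-p_r)^{n-1}$. The summand is concave on $[0,2/n]$ and decreasing beyond $1/n$, so it lies below its tangent at $1/m$. The best classical payoff is therefore

$$E^c=(1-1/m)^{n-1},$$

which tends to $e^{-\lambda}$ when $n/m\to\lambda$. A random signal seen by everybody only mixes such strategies and does not help.

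A referee who gives different classical instructions to different players can of course achieve payoff 1 (compare [15]). Our subject is what entanglement buys when the shared state, like the GHZ state, lies in the symmetric subspace.

### 1.2 Symmetric states and their entanglement

Logarithms are natural. We use strong subadditivity, Uhlmann's theorem and the standard inequalities for relative entropy and fidelity [16].

Let $\psi$ be a symmetric unit vector in $(\mathbf C^d)^{\otimes n}$, and let $S_k$ be the entropy of $k$ players. We measure entanglement by

$$S(\psi)=S_{\lfloor n/2\rfloor}.$$

We have $S_0=0$ and $S_k=S_{n-k}$, and $S_k$ is concave in $k$ by strong subadditivity. Hence

$$\frac{\min(k,n-k)}{\lfloor n/2\rfloor}\,S(\psi)\le S_k\le S(\psi).$$

**Splitting.** A symmetric state is a state of $n$ bosons in $d$ modes, with annihilation operators $\hat c_i$. Send every mode through a balanced beam splitter, $\hat c_i^\dagger\mapsto(\hat a_i^\dagger+\hat b_i^\dagger)/\sqrt2$, and call the two outputs $A$ and $B$. This is a familiar way to turn particle entanglement and nonclassicality into mode entanglement [17, 18].

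The number $k$ of particles in $B$ is binomial, and given $k$ their entropy is $S_k$. So $S(B)$ is the binomial entropy plus the average of $S_k$, and

$$(1-o(1))\,S(\psi)\le S(B)\le S(\psi)+\ln(n+1).\tag{1}$$

**Coherent states.** We write $|\beta\rangle=D(\beta)|0\rangle$, where $D$ is the displacement operator. The eigenvalue of $\sum_i(\hat c_i-\beta_i)^\dagger(\hat c_i-\beta_i)$ is called the number of *displaced quanta*. For one mode and real $\beta$, the relation $\hat cD=D(\hat c+\beta)$ gives, for number states,

$$\langle0|D(\beta)|k\rangle=e^{-\beta^2/2}\frac{(-\beta)^k}{\sqrt{k!}},\qquad f_k(\beta):=\langle1|D(\beta)|k\rangle=e^{-\beta^2/2}\frac{(-\beta)^{k-1}(k-\beta^2)}{\sqrt{k!}}.\tag{2}$$

In a beam splitter, $k\ge1$ displaced quanta are distributed independently over the two outputs. Both outputs receive at least one with probability

$$w_k=1-2^{1-k}.$$

**Classical correlation.** Suppose a measurement on a system $R$ leaves $B$ in the state $\sigma_x$ with probability $p_x$, and let $\sigma=\sum_xp_x\sigma_x$. The classical correlation of Henderson and Vedral [19] is

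$$\chi=\max\Big[S(\sigma)-\sum_xp_xS(\sigma_x)\Big]=\max\sum_xp_x\,D(\sigma_x\|\sigma),$$

where $D(\cdot\|\cdot)$ is the relative entropy. The maximum runs over all measurements on $R$. In finite dimension it is attained by a measurement with rank-one elements.

## 2 Quantum games

### 2.1 The protocol

- A referee prepares a symmetric unit vector $\psi\in(\mathbf C^d)^{\otimes n}$ and hands one subsystem to each player.
- Every player performs the same measurement $\{F_r\}_{r=1}^m$, with $F_r\ge0$ and $\sum_rF_r=I$, and goes to the restaurant it indicates. The protocol of [7] has $d=m$ and $F_r=U^\dagger|r\rangle\langle r|U$.
- The expected payoff is

$$E=\sum_r\mathrm{Tr}(F_rM_r),\qquad M_r=\mathrm{Tr}_{2,\dots,n}\big[\big(I\otimes(I-F_r)^{\otimes(n-1)}\big)|\psi\rangle\langle\psi|\big].$$

**Definition (Nash equilibrium).** The protocol is a Nash equilibrium if $\sum_r\mathrm{Tr}(F'_rM_r)\le E$ for every measurement $\{F'_r\}$.

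A deviating player may thus use any local quantum operation, not only a unitary one.

### 2.2 The GHZ protocol

Let $\psi=m^{-1/2}\sum_j|j\rangle^{\otimes n}$, and let all players apply a unitary $U$ before measuring.

**Theorem 1.** *For $m\ge n\ge2$ and every $U$,*

$$E\le\Big(1-\frac1m\Big)^{n-1}+\begin{cases}(m-1)\,m^{1-n},&n\text{ odd},\\ m^{1-n},&n\text{ even}.\end{cases}\tag{3}$$

*Equality holds, at a Nash equilibrium, in the following cases.*

- *$n$ is odd and the entries of $\sqrt m\,U$ are $n$-th roots of unity.*
- *$n$ is even, $\gcd(n,m)>1$, and $U_{rj}=m^{-1/2}e^{2\pi ij(r+1/n)/m}$.*

*In particular (3) is the exact optimum for every $n=m$, where for odd $n$ one may use the Fourier matrix.*

| $n=m$ | 3 | 4 | 5 | 6 |
|---|---|---|---|---|
| Classical payoff | 4/9 | 27/64 | 256/625 | 3125/7776 |
| GHZ optimum | 2/3 | 7/16 | 52/125 | 521/1296 |

*Proof.* Direct calculation gives

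$$(M_r)_{jk}=\frac1m\big(\delta_{jk}-U_{rj}\overline{U_{rk}}\big)^{n-1}.\tag{4}$$

Hence $E$ is the average, over the rows $v$ of $U$, of

$$W(v)=\sum_jp_j(1-p_j)^{n-1}+(-1)^{n-1}\Big(\Big|\sum_jv_j^n\Big|^2-\sum_jp_j^n\Big),\qquad p_j=|v_j|^2.$$

Write $q=1-p$. Put $g(p)=pq^{n-1}+p^{n-1}q$ for odd $n$, and $g(p)=pq^{n-1}+p^n$ for even $n$. The right side of (3) is $m\,g(1/m)$, and we show that it bounds $W(v)$ for every unit vector $v$. For $n=2$ the bound is 1, so assume $n\ge3$.

*Tangent lines.* Let $\ell_t$ be the tangent to $g$ at $t$, and put $\ell=\ell_{1/m}$. Then $\sum_j\ell(p_j)=m\,g(1/m)$.

For $n=3$ we have $g=pq$, which is concave, so $g\le\ell$. For $n\ge4$ and $z=p/q$,

$$\frac{g''(p)}{(n-1)q^{n-2}}=(n-2)z-2+\begin{cases}(n-2)z^{n-3}-2z^{n-2},&n\text{ odd},\\ nz^{n-2},&n\text{ even}.\end{cases}$$

This expression increases on $0\le z\le1$ and is negative at $z=1/(n-1)$. So on $[0,1/2]$ the function $g$ is first concave, on an interval containing $[0,1/n]$, and then convex. Since $g'(1/n)>0$, the line $\ell$ is increasing. Also $\partial_t\ell_t(x)=g''(t)(x-t)$, so

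$$\ell(x)\ge\ell_{1/n}(x)\ge g(1/n)>\frac1{en}\qquad(x\ge1/2).\tag{5}$$

For $n\ge5$ we have $g(1/2)=2^{1-n}<1/(en)$. For $n=4$,

$$\ell_{1/4}(p)-g(p)=3(p-\tfrac14)^2(\tfrac12-p).\tag{6}$$

In both cases $g(1/2)\le\ell(1/2)$, and therefore $g\le\ell$ on $[0,1/2]$.

*Odd $n$.* By Cauchy–Schwarz, $|\sum_jv_j^n|^2\le\sum_jp_j^{n-1}$, so $W\le\sum_jg(p_j)$. The symmetry $g(p)=g(1-p)$ extends $g\le\ell$ to $[0,1]$, which proves (3).

*Even $n$.* Now $W=\sum_jg(p_j)-|\sum_jv_j^n|^2$, and we are done if all $p_j\le1/2$. Otherwise let $x=p_1>1/2$ and $y=1-x$. Then $|\sum_jv_j^n|\ge x^{n/2}-y^{n/2}$, so

$$W\le V(x)+\sum_{j>1}g(p_j),\qquad V(x)=xy^{n-1}+2(xy)^{n/2}-y^n.$$

For $n\ge6$, (5) gives $V(x)\le3\cdot2^{-n}<\ell(x)$. For $n=4$ and $x=\frac12+s$,

$$V(x)-\ell_{1/4}(x)=3s(\tfrac1{12}-s)(\tfrac34-s)\le\tfrac1{256}.$$

If $m=4$, some $p_j$ is at most $1/6$, and its slack in (6) is at least $1/144$. If $m\ge5$, then $\ell(x)\ge\ell_{1/5}(x)\ge\ell_{1/4}(x)+0.027$. In either case the excess is absorbed, and (3) follows.

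*Equality and equilibrium.* The stated matrices have all entries of modulus $m^{-1/2}$. In the odd case $|\sum_jv_j^n|^2=m^{2-n}$. In the even case $\sum_jv_j^n=0$, because $nr+1\not\equiv0\pmod m$. Both give equality.

Let $y_r$ be the vector with entries $U_{rj}^{n-1}$, so that $\|y_r\|^2=m^{2-n}$. By (4), a player who deviates to $\{F'_r\}$ receives

$$E^c+(-1)^{n-1}\Big(\frac1m\sum_r\langle y_r|F'_r|y_r\rangle-m^{1-n}\Big).$$

The average in the bracket lies in $[0,m^{2-n}]$, so this payoff never exceeds (3). ∎

The 50% improvement at $n=3$ therefore does not persist in large games. A different state is needed.

### 2.3 The entanglement cost of an advantage

Fix a load $0<\lambda\le1$ and let $m=\lceil n/\lambda\rceil$. For $0<\varepsilon\le1-e^{-\lambda}$ define

$$s^-(\varepsilon)=\liminf_{n\to\infty}\frac1n\inf\{S(\psi):E\ge e^{-\lambda}+\varepsilon\}.$$

The infimum runs over all protocols of Section 2.1, with arbitrary $d$ and arbitrary measurements. Define $s^+(\varepsilon)$ in the same way, but with $\limsup$, and with the infimum restricted to Nash equilibria having $d=m$ and $F_r=|r\rangle\langle r|$.

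The symmetrization of $|1,2,\dots,n\rangle$ is such an equilibrium. It has payoff 1 and entropy $\ln\binom n{\lfloor n/2\rfloor}$, so $s^-\le s^+\le\ln2$.

**Theorem 2.** *Let*

$$K(x)=\sum_{k\ge2}\frac{x^k(k-x)^2}{k!\,(1-2^{1-k})},\qquad\kappa(\lambda)=\frac{\lambda e^{2\lambda}}{2K(\lambda)}.$$

*Then*

$$\lim_{\varepsilon\to0}\frac{s^-(\varepsilon)}{\varepsilon^2\ln(1/\varepsilon)}=\lim_{\varepsilon\to0}\frac{s^+(\varepsilon)}{\varepsilon^2\ln(1/\varepsilon)}=\kappa(\lambda).$$

For $n=m$ the series is $K(1)=1+\frac89+\frac37+\frac{32}{225}+\dots=2.504\ldots$, and $\kappa(1)=1.475\ldots$.

Since $s^\pm$ are nondecreasing and bounded, both are of order $\varepsilon^2\ln(1/\varepsilon)$ over the whole range of payoffs. In particular, no family of symmetric states with $S(\psi)=o(n)$ keeps an advantage as $n\to\infty$. This covers W states, all states of local dimension $o(n)$, and all superpositions of $e^{o(n)}$ product states.

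### 2.4 No protocol uses less

We split the state and measure one output, one restaurant at a time. The entropy $S(B)$ limits the total information these measurements can reveal. We show that each restaurant that performs better than classically must use up a share of it. Successive conditioning of this kind is used in the de Finetti theorems of Brandão and Harrow [20].

The first lemma is a form of the duality between information gain and disturbance, in the spirit of Hayden and Winter [21].

**Lemma 1.** *Let $\Psi$ be a unit vector on finite-dimensional systems $R\otimes C\otimes B$. Suppose it is invariant under exchanging $C$ with a subsystem of $B$. Let $\chi$ be the classical correlation from $R$ to $B$. Then*

$$\Psi=e\otimes\Phi+\Theta,\qquad\|\Theta\|^2\le18\chi,$$

*where $e$ is a unit vector on $R$ and $\Phi$ is a vector on $CB$.*

*Proof.* Take a Schmidt decomposition $\Psi=\sum_{j\ge0}\sqrt{\omega_j}\,e_j\otimes u_j$ with $\omega_0\ge\omega_1\ge\cdots$. Each $u_j$ is invariant under the exchange. For a pair $u=u_{2j}$, $u'=u_{2j+1}$, consider the six vectors

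$$u,\quad u',\qquad (u\pm u')/\sqrt2,\qquad(u\pm iu')/\sqrt2.$$

Let $\sigma_1,\dots,\sigma_6$ be their reductions to $B$. Let $\Delta_z,\Delta_x,\Delta_y$ be the trace norms of the differences within the three displayed pairs.

With $T=\mathrm{Tr}_C|u\rangle\langle u'|$ we have $\Delta_x=\|T+T^\dagger\|_1$ and $\Delta_y=\|T-T^\dagger\|_1$. Hence $\Delta_x+\Delta_y\ge2\|T\|_1$.

By Uhlmann's theorem, $\|T\|_1$ is the root fidelity of the reductions of $u$ and $u'$ to $C$. By the exchange symmetry, these reductions are partial traces of $\sigma_1$ and $\sigma_2$. So $\|T\|_1$ is at least the root fidelity of $\sigma_1$ and $\sigma_2$, which is at least $1-\Delta_z/2$. Thus $\Delta_x+\Delta_y+\Delta_z\ge2$.

Let $\sigma$ be the state of $B$ in $\Psi$. The triangle inequality gives $\sum_l\|\sigma_l-\sigma\|_1\ge2$. Pinsker's inequality and Cauchy–Schwarz then give $\sum_lD(\sigma_l\|\sigma)\ge1/3$.

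Give each of the six vectors the weight $\omega_{2j+1}/3$, and do this for all $j$. The weighted projectors sum to at most the state of $CB$. They can therefore be completed to an ensemble for that state, and every such ensemble is produced by a measurement on $R$. Consequently

$$\chi\ge\frac19\sum_j\omega_{2j+1}\ge\frac{1-\omega_0}{18}.\qquad∎$$

Now consider any protocol. Apply the isometry $\sum_r\sqrt{F_r}\otimes|r\rangle$ to each player. This preserves symmetry and $S(\psi)$. Each restaurant now owns $d$ modes, and its number of customers $N_r$ is the number of particles in them. If $\Pi_r$ projects onto $N_r=1$, then

$$nE=\sum_r\langle\Pi_r\rangle.$$

After splitting, restaurant $r$ has two parts $A_r$ and $B_r$. Introduce

$$\gamma=(1-\lambda)e^{-\lambda},\qquad O_r=\Pi_r-\gamma N_r,\qquad\mu(x)=xe^{-x}-\gamma x.$$

Here $\mu(x)$ is the value of $O_r$ in a coherent state with mean particle number $x$. Its unique maximum is $\mu(\lambda)=\lambda^2e^{-\lambda}$, and $\mu''(\lambda)<0$.

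Finally, let $L=2e^{-\lambda}\sqrt{K(\lambda)}$. Let $h(x)=\sqrt{x/\ln(1/x)}$ on $(0,e^{-2}]$, with $h(0)=0$ and $h$ constant beyond $e^{-2}$. This function is concave and nondecreasing.

**Lemma 2.** *For each $\eta>0$ there is a constant $c_\eta$, depending only on $\lambda$ and $\eta$, with the following property. Let $\Psi$ be a unit vector with at most $n$ particles on $A_r\cdots A_mB_1\cdots B_m$. Assume that*

1. *$\hat a_i\Psi=\hat b_i\Psi$ for every mode $i$ of restaurant $r$;*
2. *$\Psi$ is invariant under exchanging $A_{r+1}\cdots A_m$ with $B_{r+1}\cdots B_m$.*

*If $\chi$ is the classical correlation from $A_r$ to $B=B_1\cdots B_m$, then*

$$G:=\langle O_r\rangle-\mu(\lambda)\le H(\chi):=(L+\eta)h(\chi)+c_\eta\chi.$$

*Proof.* Since $G\le1$, we may assume that $\chi$ is small. We may also assume $G>0$, so that $\langle\Pi_r\rangle\ge\mu(\lambda)$. Below, $c$ and $c'$ denote positive constants that depend only on $\lambda$. In particular they do not depend on $d$.

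*Step 1: the restaurant is nearly coherent.* Exactly coherent states are the only pure states that a beam splitter leaves unentangled [22]. We need a quantitative version of this fact.

Write $\Psi=e\otimes\Phi+\Theta$ as in Lemma 1, with $R=A_r$. Contract $A_r$ with the vacuum, and with the one-particle state of mode $i$:

$$\Psi_0=e_0\Phi+\Theta_0,\qquad\Psi_i=e_i\Phi+\Theta_i.$$

Here $e_0,e_i$ are components of $e$, and $\|\Theta_0\|^2+\sum_i\|\Theta_i\|^2\le18\chi$.

By assumption 1, a lone particle in the restaurant is in $B_r$ with probability $1/2$. Hence $\|\Psi_0\|^2\ge\mu(\lambda)/2$, and $|e_0|\ge c'$ for small $\chi$. Put $\alpha_i=e_i/e_0$, so that $|\alpha|\le c$.

Assumption 1 also gives $\Psi_i=\hat b_i\Psi_0$. Therefore

$$\sum_i\|(\hat b_i-\alpha_i)\Psi_0\|^2=\sum_i\|\Theta_i-\alpha_i\Theta_0\|^2\le c\chi.$$

Let $Q=I-|\alpha\rangle\langle\alpha|$ on $B_r$. Since $Q\le\sum_i(\hat b_i-\alpha_i)^\dagger(\hat b_i-\alpha_i)$, we get $\|Q\Psi_0\|\le c\sqrt\chi$. It follows that $\|Q\Phi\|\le c\sqrt\chi$, and then that

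$$\delta:=\|Q\Psi\|^2\le c\chi.\tag{7}$$

*Step 2: quanta rarely reach both outputs.* The difference modes $(\hat a_i-\hat b_i)/\sqrt2$ are empty. In the modes $\hat c_i=(\hat a_i+\hat b_i)/\sqrt2$, write $\Psi=\sum_k\Psi^{(k)}$, where $\Psi^{(k)}$ has $k$ displaced quanta relative to $\beta=\sqrt2\,\alpha$.

Test each of $A_r$ and $B_r$ for the presence of displaced quanta, relative to $\alpha$. Each test is positive with probability $\delta$, and both are positive with probability $\zeta$, where

$$\delta=\sum_{k\ge1}(1-2^{-k})\|\Psi^{(k)}\|^2,\qquad\zeta=\sum_{k\ge2}w_k\|\Psi^{(k)}\|^2\le\delta.$$

In particular $\Psi^\perp=\Psi-\Psi^{(0)}$ satisfies $\|\Psi^\perp\|^2\le2\delta\le c\chi$.

The mutual information of the two tests is at most $\chi$. It is a sum of four nonnegative terms of the form $p\ln(p/q)-p+q$. Keeping the term for two positive results gives

$$\chi\ge\zeta\ln\frac{\zeta}{e\,\delta^2}.$$

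If $\zeta>\chi/\ln(1/\chi)$, then (7) shows that the logarithm is at least $-\ln\big(c\chi\ln(1/\chi)\big)$. So in all cases

$$\zeta\le(1+o(1))\,\frac{\chi}{\ln(1/\chi)}\qquad(\chi\to0),\tag{8}$$

where the $o(1)$ term depends only on $\chi$ and $\lambda$.

*Step 3: the gain is controlled by $\zeta$.* Put $x=|\beta|^2\le c$. The vector $O_r|\beta\rangle$ involves only the mode along $\beta$. By (2), its component with $k$ displaced quanta has norm

$$\sqrt x\,|\mu'(x)|\quad(k=1),\qquad e^{-x}\,\frac{x^{k/2}|k-x|}{\sqrt{k!}}\quad(k\ge2).$$

Expand $\langle\Psi|O_r|\Psi\rangle$ using $\Psi=\Psi^{(0)}+\Psi^\perp$. Bound the term quadratic in $\Psi^\perp$ using $O_r\le I$. Bound the cross terms with $k\ge2$ by Cauchy–Schwarz with weights $w_k$. This gives

$$G\le\mu(x)-\mu(\lambda)+2\sqrt x\,|\mu'(x)|\,\|\Psi^\perp\|+2e^{-x}\sqrt{K(x)\,\zeta}+c\chi.$$

On the bounded range of $x$ we have

$$\mu(x)-\mu(\lambda)\le-c'(x-\lambda)^2,\qquad|\mu'(x)|\le c|x-\lambda|,\qquad2e^{-x}\sqrt{K(x)}\le L+c|x-\lambda|.$$

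Hence

$$G\le-c'(x-\lambda)^2+c|x-\lambda|\sqrt\chi+L\sqrt\zeta+c\chi.$$

Maximizing over $x-\lambda$ gives $G\le L\sqrt\zeta+c\chi$, and (8) completes the proof. ∎

**Proof of the lower bound in Theorem 2.** Measure $A_1,A_2,\dots,A_m$ in order. At step $r$ use a rank-one measurement attaining the classical correlation $\chi_r$ of the current conditional state.

The conditional states are pure. They satisfy both assumptions of Lemma 2, because the split state does and the earlier measurements act on other modes. Step $r$ lowers the average entropy of $B$ by $\mathbb E\chi_r$, so (1) gives

$$\sum_r\mathbb E\chi_r\le S(B)\le S(\psi)+\ln(n+1).$$

The measurements before step $r$ do not change the average of $O_r$. Since $\sum_rN_r=n$ and $0\le\lambda m-n<1$,

$$\sum_r\big(\langle O_r\rangle-\mu(\lambda)\big)\ge n(E-e^{-\lambda})-1.$$

Lemma 2 and the concavity of $H$ now give a bound valid for every $n$ and every protocol:

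$$n(E-e^{-\lambda})\le1+m\,H\!\left(\frac{S(\psi)+\ln(n+1)}m\right).\tag{9}$$

Letting $n\to\infty$ yields $\lambda\varepsilon\le H(\lambda s^-(\varepsilon))$. As $x\to0$ we have $H(x)\sim(L+\eta)h(x)$, and the inverse of $h$ is asymptotic to $2y^2\ln(1/y)$. Therefore

$$s^-(\varepsilon)\ge(1-o(1))\,\frac{2\lambda}{(L+\eta)^2}\,\varepsilon^2\ln\frac1\varepsilon.$$

Since $\eta$ is arbitrary and $2\lambda/L^2=\kappa(\lambda)$, the lower bound follows. ∎

The right side of (9) is concave in $S(\psi)$. So (9) also holds for mixed states on the symmetric subspace, with the entanglement of formation in place of $S(\psi)$.

### 2.5 Equilibria that attain the bound

We give each restaurant one mode, in a slightly perturbed coherent state, and then fix the total number of players.

**The state.** Fix an integer $J\ge2$, and abbreviate $f_k=f_k(\sqrt\lambda)$. For small $\tau>0$ let

$$\xi\propto|0\rangle+\tau\sum_{k=2}^J\frac{f_k}{w_k}|k\rangle,\qquad\varphi=D(\beta)\xi=\sum_k\varphi_k|k\rangle,$$

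with $\xi$ normalized. Choose $\beta>0$ so that $\varphi$ has mean particle number exactly $\lambda$. Since $\xi$ has no one-particle component,

$$\beta=\sqrt\lambda+O(\tau^2),\qquad\nu:=\langle\varphi|\hat c|\varphi\rangle=\sqrt\lambda+O(\tau^2).$$

Let $\psi_n$ be the normalized projection of $\varphi^{\otimes m}$ onto total particle number $n$. It is a symmetric state of $n$ systems with $m$ levels each. The players measure in the computational basis.

We use Gnedenko's local limit theorem [23]. For independent copies of an integer variable with finite variance and span 1, the law $P_m$ of their sum differs from the corresponding Gaussian density by $o(m^{-1/2})$, uniformly. We apply it to the distribution $\varphi_k^2$, for which $\varphi_0,\varphi_1>0$ when $\tau$ is small.

Since $|n-\lambda m|<1$, the probability $P_m(n)$ is of order $m^{-1/2}$. The ratios $P_{m-3}(n-k)/P_m(n)$ are uniformly bounded and tend to 1 for each $k$. The reduced state of three modes in $\psi_n$ consists of the $k$-particle blocks of $\varphi^{\otimes3}$, weighted by these ratios. Dominated convergence gives the following rule:

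(∗) If an operator on three modes conserves their particle number and grows at most linearly with it, its expectation in $\psi_n$ converges to its expectation in $\varphi^{\otimes3}$.

**The payoff.** Let $K_J$ be the series for $K(\lambda)$ truncated at $k=J$, and put

$$\Lambda=\sum_{k=2}^J\frac{f_k^2}{w_k}=\frac{e^{-\lambda}K_J}{\lambda}.$$

Then $\varphi_1=f_0+\tau\Lambda+O(\tau^2)$, where $f_0^2=\lambda e^{-\lambda}$. By (∗),

$$\lim_{n\to\infty}E=\frac{\varphi_1^2}\lambda=e^{-\lambda}+\frac{2f_0\Lambda}\lambda\,\tau+O(\tau^2).\tag{10}$$

**The entanglement.** Splitting $\varphi$ gives the split of $\xi$, up to local displacements. Before normalization, the split of $\xi$ is

$$|0\rangle|0\rangle+\tau\big(|v\rangle|0\rangle+|0\rangle|v\rangle\big)+\tau|\Omega\rangle.$$

Here $v\perp|0\rangle$, the vector $\Omega$ has particles in both outputs, and $\|\Omega\|^2=\sum_kw_k(f_k/w_k)^2=\Lambda$.

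The squared distance from this vector to the product $(|0\rangle+\tau|v\rangle)^{\otimes2}$ is $\tau^2\Lambda+O(\tau^3)$. So the state $\sigma$ of one output has an eigenvalue of at least $1-\tau^2\Lambda-O(\tau^3)$. Its rank is at most $J+1$, and therefore

$$S(\sigma)\le(1+o(1))\,2\Lambda\tau^2\ln(1/\tau)\qquad(\tau\to0).\tag{11}$$

Now fix $\tau$ and $\eta>0$. By Chebyshev's inequality, $\sigma^{\otimes m}$ has weight $1-O(1/m)$ on a subspace of dimension at most $e^{m(S(\sigma)+\eta)}$. So the split of $\varphi^{\otimes m}$ is within $O(m^{-1/2})$ of a vector with at most that Schmidt rank.

The projector onto total number $n$ is a sum of $n+1$ product operators, and normalization multiplies errors by $O(m^{1/4})$. Thus the split of $\psi_n$ is within $O(m^{-1/4})$ of a vector of Schmidt rank at most $(n+1)e^{m(S(\sigma)+\eta)}$.

The state of $B$ lives in a space of dimension at most $2^{n+m}$, so the remaining weight contributes only $o(m)$ to its entropy. Letting $\eta\to0$ and using (1), we obtain

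$$\limsup_{n\to\infty}\frac{S(\psi_n)}n\le\frac{S(\sigma)}\lambda.\tag{12}$$

**The equilibrium.** Let $Z_r$ project onto restaurant $r$ being empty. Then

$$n\,(M_r)_{st}=\langle\psi_n|\hat c_t^\dagger Z_r\hat c_s|\psi_n\rangle.$$

The state is real and invariant under relabelling the restaurants, so only four values occur. For distinct $r,s,t$, rule (∗) gives their limits:

$$\begin{aligned}x&=n(M_r)_{rr}\to\varphi_1^2,&z&=n(M_r)_{rs}\to\varphi_0\varphi_1\nu,\\x'&=n(M_r)_{ss}\to\varphi_0^2\lambda,&z'&=n(M_r)_{st}\to\varphi_0^2\nu^2.\end{aligned}$$

We use the standard optimality certificate for measurements [24]. Let $Y$ be the matrix with $x/n$ on the diagonal and $z/n$ elsewhere, so that $\mathrm{Tr}\,Y=E$. If $Y\ge M_r$ for all $r$, then every deviation satisfies

$$\sum_r\mathrm{Tr}(F'_rM_r)\le\sum_r\mathrm{Tr}(F'_rY)=E.$$

Row and column $r$ of $n(Y-M_r)$ vanish. The remaining block has $x-x'$ on the diagonal and $z-z'$ elsewhere. It is positive semidefinite if $x-x'\ge z-z'\ge0$. The relevant limits are

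$$z-z'\to\varphi_0\nu\,(\varphi_1-\nu\varphi_0),$$

$$(x-x')-(z-z')\to\varphi_1(\varphi_1-\nu\varphi_0)-\varphi_0^2(\lambda-\nu^2).$$

We have $\lambda-\nu^2=O(\tau^2)$, while (2) gives

$$\varphi_1-\nu\varphi_0=\tau e^{-\lambda}\sum_{k=2}^J\frac{\lambda^{k-1}k(k-\lambda)}{k!\,w_k}+O(\tau^2).$$

Every term of the sum is positive. So both limits are strictly positive for small $\tau$, and $\psi_n$ is an exact Nash equilibrium for all sufficiently large $n$.

**Proof of the upper bound in Theorem 2.** By (10), we can choose $\tau=(1+o(1))\lambda\varepsilon/(2f_0\Lambda)$ so that the limiting payoff exceeds $e^{-\lambda}+\varepsilon$. Then (11) and (12) give

$$s^+(\varepsilon)\le(1+o(1))\,\frac{\lambda}{2f_0^2\Lambda}\,\varepsilon^2\ln\frac1\varepsilon=(1+o(1))\,\frac{\lambda e^{2\lambda}}{2K_J}\,\varepsilon^2\ln\frac1\varepsilon.$$

Letting $J\to\infty$ completes the proof of Theorem 2. ∎

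## 3 Outlook

In a large restaurant game, a lasting advantage for identical players in a symmetric state requires entanglement proportional to their number. The GHZ state has only $\ln m$, and its advantage vanishes faster than exponentially. The states of Section 2.5 keep a fixed advantage at the least possible cost to leading order, and making them stable against selfish deviations adds nothing to that order.

Several questions remain open. For advantages that are not small we know the cost only up to constant factors. We have not found the GHZ optimum for $m>n$ outside the equality cases of Theorem 1. Overcrowded games with $n>m$, and states outside the symmetric subspace, are not covered by our theorems.
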